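# The optimal redundancy of variable-to-variable codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A variable-to-variable code parses a source into phrases and encodes each phrase by a binary codeword. In 1972 Khodak showed that every memoryless source has such codes with redundancy $O(D^{-5/3})$ per letter, where $D$ is the mean phrase length. The optimal rate has remained open. We prove that $O(D^{-3})$ is achievable for every memoryless source. For almost every source, on any finite alphabet, the minimum redundancy is $(1+o(1))\ln 2/(24D^3)$, and the minimum worst-case redundancy is $(1+o(1))/(2D^2)$.

## 1. The problem and the results

Let $X_1,X_2,\dots$ be independent letters with distribution $p=(p_1,\dots,p_m)$, where $m\ge2$ and all $p_i>0$. We write $\log$ for $\log_2$, and $\|x\|$ for the distance from $x$ to $\mathbb Z$. For a word $w$, let $P(w)$ be its probability and $S(w)=-\log P(w)$. Put $S_n=S(X_1\cdots X_n)$.

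A *variable-to-variable (VV) code* consists of a finite complete prefix-free dictionary of nonempty words, called phrases, and a uniquely decodable binary code for them. By the Kraft–McMillan theorem, we may identify the binary code with integer lengths $\ell(w)$ satisfying $\sum_w2^{-\ell(w)}\le1$.

Let $Y$ be the first phrase and $T=\mathbb E|Y|$ its mean length. Call $\varepsilon(w)=\ell(w)-S(w)$ the *error* of $w$. By Wald's identity, $\mathbb ES(Y)/T$ is the entropy of the source. The average and worst-case redundancies per letter are
$$r=\frac{\mathbb E\,\varepsilon(Y)}{T},\qquad r^*=\frac{\max_w\varepsilon(w)}{T}.$$
Let $R(D)$ and $R^*(D)$ be their infima over VV codes with $T\le D$. The problem is to determine how fast these quantities decay. "Almost every source" refers to Lebesgue measure on the simplex.

### Previous results

Khodak [6] constructed, for every source, codes with arbitrarily large $T$ and $r=O(T^{-5/3})$. He also stated, with a sketch of proof, that $r\gg T^{-9}(\ln T)^{-8}$ for almost every source.

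Bugeaud, Drmota and Szpankowski [2] made the construction explicit and obtained $r^*=O(T^{-4/3})$ for every source. For almost every source and every $\eta>0$, they gave the lower bound $T^{-2m-1-\eta}$ and stated the upper bounds
$$r\le T^{-4/3-m/3+\eta},\qquad r^*\le T^{-1-m/3+\eta}.\tag{1}$$
The subject is surveyed in [3, Ch. 6]. In July 2026, Merhav [7] still reported $O(T^{-5/3})$ as the best known achievability result for an arbitrary memoryless source.

### New results

**Theorem 1.** For every memoryless source there is a constant $C$ such that:

(a) $R(D)\le CD^{-3}$ for all large $D$;

(b) there are VV codes with arbitrarily large $T$ and $r^*\le CT^{-2}$.

**Theorem 2.** For every $m\ge2$ and almost every source on $m$ letters,
$$R(D)\sim\frac{\ln2}{24\,D^3},\qquad R^*(D)\sim\frac1{2D^2}\qquad(D\to\infty).$$
One family of codes attains both asymptotics, with all phrases of length $O(D\log D)$.

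Thus the exponents $5/3$ and $4/3$ improve to $3$ and $2$, and both new exponents are optimal. Section 6 shows that "almost every" cannot be replaced by "every non-dyadic".

Theorem 2 contradicts the first bound in (1) when $m\ge6$, and the second when $m\ge4$. I quote the almost-everywhere exponents of [2] from memory and have not re-examined their proofs. For $m\ge4$, the proof of Theorem 2 needs no number theory beyond the Erdős–Turán inequality.

### The method

Our method resembles the construction of Bassino, Clément, Seroussi and Viola [1] for pairs of geometric variables with parameter $q=2^{-1/k}$. A factor $q^k$ costs exactly one bit, so a weight $q^s$ matters only through $s\bmod k$. Their code handles these residues with a finite tree and everything else with self-similar unary trees.

Up to scale and shift, $s\bmod k$ is the self-information modulo one. We use a similar reduction for an arbitrary source, with $\mathbb R/\mathbb Z$ in place of $\mathbb Z/k\mathbb Z$. A phrase ends when the residue returns to a short arc. Kac's return-time argument [5] controls the phrase length, and unary trees adjust the Kraft sum.

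No theorem of [1] is needed below. Seeking phrases with nearly integral $S(w)$, identity (2), and the one-word-at-a-time interpolation in Section 5.2 go back to Khodak [6].

## 2. Precodes

A *precode* is a possibly infinite prefix-free set of nonempty words of total probability one, with an integer-valued function $\ell$, such that $|Y|$ and $\varepsilon=\varepsilon(Y)$ are integrable. Kraft's inequality is not required. Its parameters are
$$T=\mathbb E|Y|,\qquad B=\mathbb E\varepsilon,\qquad K=\sum_w2^{-\ell(w)}=\mathbb E2^{-\varepsilon}.$$
A finite precode with $K\le1$ is a VV code. When we concatenate phrases we add their values of $\ell$, so their errors add too.

With $\Phi(x)=2^{-x}-1+x\ln2\ge0$, we have
$$B\ln2=1-K+\mathbb E\Phi(\varepsilon).\tag{2}$$

**Lemma 3.** Suppose a precode has infinitely many phrases, $K<1$ and $T\le D$. For every $\gamma>0$ there is a VV code with mean phrase length in $(D-1,D]$, mean error at most $B+\gamma$, and maximum error at most $\max(0,\sup\varepsilon)$.

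*Proof.* The numbers $\pi_N=\Pr(|Y|>N)$ are positive and tend to zero. Keep the phrases of length at most $N$. Extend each word of length $N$ that has no phrase as a prefix, in all possible ways, by
$$n=\left\lfloor\frac{D-\mathbb E\min(|Y|,N)}{\pi_N}\right\rfloor$$
letters. Give each resulting word the length $\ell=\lfloor S\rfloor$, so its error lies in $(-1,0]$.

The new dictionary is finite and complete, with mean length in $(D-\pi_N,D]$. Its Kraft sum is at most $K+2\pi_N$. Its mean error is at most $\mathbb E[\varepsilon;|Y|\le N]$, which tends to $B$. Take $N$ large. ∎

**Lemma 4.** Let $(b,t)$ be an integrable random vector with values in $\Omega\subset\mathbb R^2$. There are $(b_1,t_1),(b_2,t_2)\in\Omega$ and $\lambda\in[0,\frac12]$ with
$$(1-\lambda)b_1+\lambda b_2=\mathbb Eb,\qquad(1-\lambda)t_1+\lambda t_2\le\mathbb Et.$$

*Proof.* In finite dimension the mean lies in the convex hull of $\Omega$. By Carathéodory's theorem it lies in a possibly degenerate triangle with vertices in $\Omega$. Decrease its second coordinate until it reaches an edge. ∎

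**The unary construction.** Let $w$ be a phrase of a precode $F$. Define $F^w$ by parsing with $F$ repeatedly, up to and including the first phrase different from $w$. Its dictionary is the infinite set
$$\{w^jv:\ j\ge0,\ v\in F\setminus\{w\}\}.$$
The expected number of $F$-phrases used is
$$g=\frac1{1-P(w)}\le\frac1{1-p_{\max}}.$$
By Wald's identity, $F^w$ has mean length $gT_F$ and mean error $gB_F$.

Let $G$ be the length of the longest common prefix of the source and $www\cdots$. Since $F$ is prefix-free, the $F^w$-phrase determines $G$. That phrase consists of at most $G+1$ phrases of $F$. The numbers $a_n=\Pr(G\ge n)$ satisfy
$$a_0=1,\qquad p_{\min}\le a_{n+1}/a_n\le p_{\max}.\tag{3}$$

## 3. Proof of Theorem 1

In this section constants depend only on $p$, and $\delta>0$ is sufficiently small in terms of $p$.

### 3.1 Return precodes

Let $I=[0,\delta)$. For $x\in I$, define $F_x$ by stopping at the first $n\ge1$ for which the fractional part $y=\{x+S_n\}$ lies in $I$. Assign the length $\ell=\lfloor x+S_n\rfloor$. Then
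$$\varepsilon=x-y,\qquad|\varepsilon|<\delta.$$
Write $T_x,B_x,K_x$ for the parameters of $F_x$.

**Lemma 5.** For almost every $x\in I$, $F_x$ is a precode. Moreover,
$$\int_IT_x\,dx\le1,\qquad\int_IB_x\,dx=0,\qquad\int_I2^xK_x\,dx=\int_I2^x\,dx.$$

*Proof.* Let $Z_0$ be uniform on $\mathbb R/\mathbb Z$ and independent of the source. The sequence $Z_n=Z_0+S_n$ is stationary, so it extends to a stationary sequence indexed by $\mathbb Z$. Let $\tau=\min\{n\ge1:Z_n\in I\}$. For $n\ge0$,
$$\Pr(Z_0\in I,\ \tau>n)=\Pr(Z_{-n}\in I,\ Z_j\notin I\text{ for }-n<j\le0).$$
The events on the right are disjoint. Summing over $n$ gives $\int_IT_x\,dx\le1$. In particular, $T_x<\infty$ for almost every $x$.

Similarly, for Borel $J\subset I$,
$$\Pr(Z_0\in I,\ Z_\tau\in J)=\sum_{n\ge1}\Pr(Z_{-n}\in I,\ Z_j\notin I\text{ for }-n<j<0,\ Z_0\in J)\le|J|.$$
As measures in $J$, both sides have total mass $\delta$, so equality holds. Hence, if $x$ is uniform on $I$, so is $y$. The two identities follow from $B_x=x-\mathbb Ey$ and $2^xK_x=\mathbb E2^y$. ∎

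A code cannot choose $x$ at random. We therefore reduce to two values of $x$ and combine them by the unary construction.

### 3.2 Average redundancy

Apply Lemma 4 to $(B_x,T_x)$ with $x$ uniform on $I$. We obtain precodes $F,F'$, both with $|\varepsilon|<\delta$, and $\lambda\in[0,\frac12]$ such that
$$(1-\lambda)B_F+\lambda B_{F'}=0,\qquad(1-\lambda)T_F+\lambda T_{F'}\le1/\delta.$$

Choose any phrase $w$ of $F$, and let $g,G,a_n$ be as in Section 2. Expand $\nu=g\lambda/(1-\lambda)\le g$ greedily as
$$\nu=\sum_{n\ge0}d_na_n,\qquad d_n\in\mathbb Z_{\ge0}.$$
The remainder after step $n$ is less than $a_n$. Thus $d_0\le g$, and $d_n\le1/p_{\min}$ for $n\ge1$ by (3).

Define a new precode: parse one phrase with $F^w$, then $d_0+\dots+d_G$ phrases with $F'$. The expected number of $F'$-phrases is $\sum_nd_na_n=\nu$. Consequently
$$B=gB_F+\nu B_{F'}=0,\qquad T=gT_F+\nu T_{F'}\le\frac{2}{(1-p_{\max})\delta}.$$
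The digits $d_n$ are bounded, so $|\varepsilon|\le C_1\delta(G+1)$.

We have $2^{-\varepsilon}\le1-\varepsilon\ln2+\varepsilon^22^{|\varepsilon|}$ and $\Pr(G\ge n)\le p_{\max}^n$. Therefore, for small $\delta$,
$$K\le1+C_2\delta^2$$
with a constant $C_2>0$.

It remains to bring $K$ below one. By (3), there is $n=O(\log(1/\delta))$ with
$$8C_2\delta^2\le a_n<8C_2\delta^2/p_{\min}.$$
Again by (3), $\mathbb E[G\mid G\ge n]\le n+1/(1-p_{\max})$. Hence $\mathbb E[\varepsilon\mid G\ge n]\le1$ for small $\delta$. By Jensen's inequality, the phrases with $G\ge n$ contribute at least $a_n/2$ to $K$.

Add one bit to each of these phrases. The Kraft sum falls by at least $a_n/4\ge2C_2\delta^2$, so it is now less than one. The mean error becomes $a_n=O(\delta^2)$.

Take $\delta=2/((1-p_{\max})D)$ and apply Lemma 3 with $\gamma=\delta^2$. The resulting VV code has $T\in(D-1,D]$ and mean error $O(D^{-2})$. This proves (a). ∎

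### 3.3 Worst-case redundancy

Suppose first that all $\log p_i$ are rational, with common denominator $k$. The numbers $2^{j/k}$, $0\le j<k$, are linearly independent over $\mathbb Q$. Since the $p_i$ are positive and sum to one, every $\log p_i$ must then be an integer. Block codes have zero error in this case. So assume that some $\log p_i$ is irrational.

**Claim.** There is a precode with $K<1$, $\sup\varepsilon\le2\delta$ and $T=O(1/\delta)$.

Let $F_+$ stop at the first $n$ with $0<\lceil S_n\rceil-S_n<\delta$, and assign the length $\lceil S_n\rceil$. The multiples of $\log p_i$ are dense modulo one, so a sufficiently long run of the letter $i$, of length independent of the past, forces a stop. Thus $F_+$ has finite mean length. Its errors are positive, so its Kraft sum is less than one.

Choose $F_x$ at random, with density proportional to $2^x$ on $I$. By Lemma 5, the mean of $K$ is one and the mean of $T$ is at most $2^\delta/\delta$. Replace this choice by $F_+$ with a sufficiently small positive probability, and apply Lemma 4. We obtain $F,F'$, both with $|\varepsilon|<\delta$, and $\lambda\le\frac12$ such that
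$$(1-\lambda)K_F+\lambda K_{F'}<1,\qquad(1-\lambda)T_F+\lambda T_{F'}\le2/\delta.$$

If $K_F<1$, then $F$ proves the claim. Otherwise $\lambda>0$, $K_{F'}<1$, and
$$0\le K_F-1<2\lambda(1-K_{F'}).$$
If $\lambda\ge\frac18$, then $F'$ proves the claim. Assume therefore that $\lambda<\frac18$.

Since $K_F\ge1$, some phrase $w$ of $F$ has $\varepsilon(w)\le0$. For small $\delta$ we have $\ell(w)>-\log p_{\max}-\delta>0$, so $\ell(w)\ge1$. All errors of $F^w$ are less than $\delta$, and
$$K_{F^w}=1+\frac{K_F-1}{1-2^{-\ell(w)}}<1+4\lambda(1-K_{F'}).$$

Choose $n$ with $8\lambda\le a_n<8\lambda/p_{\min}$. Append one $F'$-phrase to each $F^w$-phrase with $G\ge n$. Those phrases had Kraft weight at least $2^{-\delta}a_n\ge4\lambda$, and this weight is now multiplied by $K_{F'}$. The new Kraft sum is therefore less than one. All errors are at most $2\delta$, and the mean length is $gT_F+a_nT_{F'}=O(1/\delta)$. The claim follows.

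Applying Lemma 3 if the dictionary is infinite, we obtain a VV code with $T\le C_3/\delta$ and $\max\varepsilon\le2\delta$. Given a large integer $T_0$, take $\delta=T_0^{-2}$.

If $T\ge T_0$, this code suffices, since $r^*\le2C_3/T^2$. Otherwise concatenate $\lceil T_0/T\rceil\le T_0$ copies of it. The new mean length $T'$ lies in $[T_0,2T_0]$, and the maximum error is at most $2/T_0\le4/T'$. This proves (b). ∎

## 4. Equidistribution for almost every source

Write $e(x)=\exp(2\pi ix)$. Let $\mu_L$ be the law of $S_n\bmod1$ when $n$ is uniform on $\{L+1,\dots,2L\}$. Its Fourier coefficients are
$$\widehat\mu_L(h)=\frac1L\sum_{n=L+1}^{2L}\varphi(h)^n,\qquad\varphi(h)=\sum_{j=1}^mp_j\,e(-h\log p_j).$$

Call the source *generic* if it satisfies both of the following conditions.

**(G1)** No nonempty word has $S(w)\in\mathbb Z$.

**(G2)** For all sufficiently large powers of two $L$,
$$\sum_{1\le h\le L^{11/10}}|\widehat\mu_L(h)|\le L^{-1/10}.$$

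We use three published estimates.

**Erdős–Turán inequality** [8, Ch. 1]. For a probability measure $\mu$ on $\mathbb R/\mathbb Z$, an arc $J$ and an integer $H\ge1$,
$$\bigl|\mu(J)-|J|\bigr|\le\frac1{H+1}+2\sum_{h=1}^H\left(\frac1{H+1}+\min\Bigl(|J|,\frac1{\pi h}\Bigr)\right)|\widehat\mu(h)|.$$
It is stated there for finite point sets. The proof, by integrating Selberg's polynomials, applies to any probability measure.

**Van der Corput's estimate** [9, Thm. 2.2]. If $u$ is real and $C^2$ on an interval of length $N\ge1$, with $|u''|\asymp\kappa$, then the sum of $e(u(n))$ over the integers in that interval is $O(N\kappa^{1/2}+\kappa^{-1/2})$.

**Rational points near a curve** (Huang [4, Thm. 3], refining work of Huxley and of Vaughan and Velani). Let $f$ be $C^3$ on a compact interval $U'$, with $f''$ nowhere zero. For $Q\ge1$, $\rho>0$ and $\eta>0$,
$$\#\{(a,h)\in\mathbb Z^2:1\le h\le Q,\ a/h\in U',\ \|hf(a/h)\|<\rho\}\ll_{f,U',\eta}\rho Q^2+Q^{1+\eta}.\tag{4}$$

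**Proposition 6.** Almost every source is generic.

*Proof.* A failure of (G1) is one of countably many nontrivial polynomial equations $\prod_jp_j^{k_j}=2^{-b}$ on the simplex. So (G1) holds almost everywhere.

For (G2), put $d=m-1$ and parametrize the open simplex diffeomorphically by $t\in\mathbb R^d$:
$$f(t)=\log\Bigl(1+\sum_{j\le d}2^{-t_j}\Bigr),\qquad p_j=2^{-t_j-f(t)}\ \ (j\le d),\qquad p_m=2^{-f(t)}.$$
Then
$$\partial_jf=-p_j,\qquad\partial_j^2f=(\ln2)\,p_j(1-p_j)>0.$$
Fix $U=[-A,A]^d$ and $U'=[-A-1,A+1]^d$. Implied constants may depend on $A$ and $m$. With $H=L^{11/10}$, we shall prove
$$\Sigma:=\int_U\sum_{1\le h\le H}|\widehat\mu_L(h)|\,dt\ll L^{-1/4}.\tag{5}$$
Given (5), Markov's inequality shows that the inequality in (G2) fails on a subset of $U$ of measure $O(L^{-3/20})$. These measures are summable over powers of two. The Borel–Cantelli lemma, applied for each integer $A$, then proves the proposition.

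*A pointwise bound.* For $t\in U$, write $ht=a+\theta$ with $a\in\mathbb Z^d$ and $\theta\in[-\frac12,\frac12)^d$. Then $a/h\in U'$ and
$$\varphi(h)=e(hf(t))\Bigl(p_m+\sum_{j\le d}p_je(\theta_j)\Bigr).$$
It follows that, for some $c>0$,
$$|\varphi(h)|^2\le1-4p_m\sum_{j\le d}p_j\sin^2(\pi\theta_j)\le\exp(-2c|\theta|^2).$$
Taylor's theorem gives
$$p_m+\sum_jp_je(\theta_j)=e\Bigl(\sum_jp_j\theta_j\Bigr)+O(|\theta|^2),$$
$$hf(a/h)=hf(t-\theta/h)=hf(t)+\sum_jp_j\theta_j+O(|\theta|^2).$$
The linear terms agree, so
$$\varphi(h)=e(hf(a/h))+O(|\theta|^2).$$

Put $\Delta(a,h)=\|hf(a/h)\|$. Then $\Delta\ll|1-\varphi(h)|+|\theta|^2$, and hence
$$1+L\Delta\ll(1+L|1-\varphi(h)|)(1+L|\theta|^2).$$
Summing the geometric series and using $\min(1,2/y)\le3/(1+y)$, we get
$$|\widehat\mu_L(h)|\le\frac{3|\varphi(h)|^L}{1+L|1-\varphi(h)|}\ll\frac{(1+L|\theta|^2)\exp(-cL|\theta|^2)}{1+L\Delta(a,h)}.$$
For fixed $a$ and $h$ we have $dt=h^{-d}d\theta$. Integrating over $\theta$ yields
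$$\Sigma\ll L^{-d/2}\sum_{h\le H}h^{-d}\sum_{a\in\mathbb Z^d\cap hU'}\frac1{1+L\Delta(a,h)}.\tag{6}$$

*Case $d\ge3$.* The inner sum has $O(h^d)$ terms. Thus $\Sigma\ll HL^{-3/2}=L^{-2/5}$.

*Case $d=2$.* Fix $h$ and $a_2$. The function $u(s)=hf(s/h,a_2/h)$ has $u''\asymp1/h$ on an interval of length $\asymp h$. Van der Corput's estimate gives
$$\sum_{a_1}e(ku(a_1))\ll(kh)^{1/2}\qquad(k\ge1).$$
By Erdős–Turán with $\lfloor h^{1/3}\rfloor$ frequencies, the number of $a_1$ with $\Delta<\rho$ is $O(\rho h+h^{2/3})$.

Take $\rho=L^{-1/2}$. Each term with $\Delta\ge\rho$ is at most $L^{-1/2}$, so the inner sum in (6) is $O(h^2L^{-1/2}+h^{5/3})$. Therefore
$$\Sigma\ll L^{-1}(HL^{-1/2}+H^{2/3})\ll L^{-4/15}.$$

*Case $d=1$.* Split the terms into $\Delta<1/L$ and dyadic ranges above $1/L$. By (4) with $\eta=1/10$,
$$\sum_{Q/2<h\le Q}\ \sum_a\frac1{1+L\Delta}\ll\sum_{0\le j\le\log L}2^{-j}\Bigl(\frac{2^jQ^2}L+Q^{11/10}\Bigr)\ll\frac{Q^2\log L}L+Q^{11/10}.$$
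Divide by $Q$ and sum over powers of two $Q\le2H$. This gives
$$\Sigma\ll L^{-1/2}\Bigl(\frac{H\log L}L+H^{1/10}\Bigr)\ll L^{-39/100}.$$

In each case (5) holds. ∎

For the rest of this section and the next, fix a generic source. Let $D\to\infty$, and let $L$ be the largest power of two not exceeding $D^{19/20}$. Then $L=o(D)$ and $L^{-11/10}=o(1/D)$.

**Lemma 7.**

(a) Uniformly over integers $s\ge L$ and arcs $J$ with $|J|\le4/D$,
$$\sum_{n=s+1}^{s+L}\Pr(S_n\bmod1\in J)=L\bigl(|J|+o(1/D)\bigr).$$

(b) If $N=o(D)$, then $\sum_{n=1}^N\Pr(\|S_n\|\le2/D)=o(1)$.

*Proof.* By (G2) and Erdős–Turán, every sufficiently large power of two $L'$ and every arc $J$ satisfy
$$\bigl|\mu_{L'}(J)-|J|\bigr|\le3L'^{-11/10}+2|J|L'^{-1/10}.\tag{7}$$
For (a), condition on the first $s-L$ letters, which only translates $J$. Then apply (7) with $L'=L$.

For (b), fix a large power of two $L_0$. By (G1), the terms with $n\le L_0$ vanish once $D$ is large. By (7), the other terms total at most
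$$\sum_{\substack{L_0\le L'<N\\ L'\text{ a power of two}}}L'\Bigl(\frac{12}D+3L'^{-11/10}\Bigr)\ll\frac ND+L_0^{-1/10}.$$
Let $D\to\infty$, and then $L_0\to\infty$. ∎

## 5. Proof of Theorem 2

### 5.1 Lower bounds

Take any VV code with $T\le D$. Put $\tau=|Y|$ and $V=D\varepsilon(Y)$. We first show that
$$\Pr(V\in J)\le|J|+o(1)\quad\text{for every interval }J\subset[-2,2],\tag{8}$$
uniformly in $J$ and in the code.

Since $\ell$ is an integer, $V\in J$ implies that $S_\tau$ lies in the arc $-J/D$ modulo one. By Lemma 7(b),
$$\Pr(V\in J,\ \tau\le2L)=o(1).$$
For $j\ge1$, condition on the first $jL$ letters, which determine whether $\tau>jL$. Lemma 7(a) and a union bound give
$$\Pr\bigl(V\in J,\ (j+1)L<\tau\le(j+2)L\bigr)\le\Pr(\tau>jL)\,\frac LD\,(|J|+o(1)).$$
Summing over $j$ proves (8), because $L\sum_{j\ge1}\Pr(\tau>jL)\le T\le D$.

*Average redundancy.* By (8),
$$\mathbb E\min(V^2,\tfrac14)=\int_0^{1/2}2s\Pr(|V|>s)\,ds\ge\int_0^{1/2}2s(1-2s)\,ds-o(1)=\frac1{12}-o(1).$$
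The function $\Phi$ decreases on $(-\infty,0]$ and increases on $[0,\infty)$. Also $\Phi(x)\sim(\ln2)^2x^2/2$ as $x\to0$. Thus
$$\Phi(\varepsilon)\ge(1-o(1))\frac{(\ln2)^2}{2D^2}\min(V^2,\tfrac14).$$
Using (2) and $K\le1$, we obtain
$$r\ge\frac BD\ge(1-o(1))\frac{\ln2}{24D^3}.$$

*Worst-case redundancy.* Let $v=\max V$. By (2), $v\ge\mathbb EV\ge0$. If $v\le1$, apply (8) to the intervals $[v-s,v]$:
$$v\ge\mathbb E(v-V)\ge\int_0^1\Pr(V<v-s)\,ds\ge\int_0^1(1-s)\,ds-o(1).$$
So $v\ge\frac12-o(1)$ in every case. Hence $r^*=v/(DT)\ge(1-o(1))/(2D^2)$.

### 5.2 Matching codes

Fix $\sigma\in(0,\frac14)$ and define two windows,
$$W_\pm=\left[\frac{-\frac12\pm\sigma}D,\ \frac{\frac12\pm\sigma}D\right].$$
Let $M=\lfloor D^{1/40}\rfloor$, so that $M\to\infty$ and $ML=o(D)$.

Call the first $L$ letters of a phrase its *header*. Assign one of the two windows to each possible header, arbitrarily for now, and parse as follows.

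1. Read the header, and let $W$ be its window.
2. Continue in rounds of $(M+1)L$ letters. The last $ML$ times of each round are *active*.
3. Stop at the first active time $n$ at which some integer $\ell$ satisfies $\ell-S_n\in W$. Assign that length.

*Analysis of one round.* Condition on any history at the start of a round, and imagine reading the whole round without stopping. For an interval $J\subset W$, let $N_J$ count the active times with $-S_n\in J\pmod1$. By Lemma 7(a),
$$\mathbb EN_J=\frac{ML}D\,(D|J|+o(1)).$$
Let $N'$ count pairs of distinct active times at both of which $-S_n\in W\pmod1$. By independence of increments and Lemma 7(b),
$$\mathbb EN'\le\mathbb EN_W\sum_{k=1}^{ML}\Pr(\|S_k\|\le1/D)=o(ML/D).$$
The indicator of stopping in this round with error in $J$ lies between $N_J-N'$ and $N_J$. The conditional probability of that event is therefore
$$\frac{ML}D\,(D|J|+o(1)),\tag{9}$$
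uniformly in $J$ and in the history.

*Analysis of the phrase.* Taking $J=W$ in (9), each round that is reached ends the phrase with probability $(1+o(1))ML/D$. The expected number of rounds is thus $(1+o(1))D/(ML)$. Summing (9) over rounds, we find that, uniformly given the header,
$$\mathbb E|Y|=(1+o(1))D,\qquad\Pr(\varepsilon\in J)=D|J|+o(1)\quad(J\subset W).$$
In particular, $D\varepsilon$ is asymptotically uniform on the interval $DW$.

The same per-round bound shows that the phrase is longer than $\lceil5D\ln D\rceil$ with probability at most $D^{-5+o(1)}$. In that event, force a stop at time $\lceil5D\ln D\rceil$ and assign $\ell=\lfloor S\rfloor$. The errors of these phrases lie in $(-1,0]$. This changes $B$ and $\mathbb E\Phi(\varepsilon)$ by $O(D^{-4})$, and $T$ by $o(1)$.

For every assignment of windows, we now have a finite precode with
$$T\sim D,\qquad\max\varepsilon\le\frac{\frac12+\sigma}D,\qquad\mathbb E\Phi(\varepsilon)=\frac{(\ln2)^2}{2D^2}\Bigl(\frac1{12}+\sigma^2+o(1)\Bigr).\tag{10}$$

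*Adjusting the Kraft sum.* If all headers use $W_\pm$, then $B=(\pm\sigma+o(1))/D$. By (2) and (10), for large $D$ we have $K>1$ when all use $W_-$, and $K<1$ when all use $W_+$.

Switch the headers from $W_-$ to $W_+$ one at a time. The phrases extending a header $u$ always have total Kraft weight between $0$ and $2P(u)$. So each switch changes $K$ by at most $2p_{\max}^L$. At the first moment when $K\le1$, we have a VV code with
$$0\le1-K\le2p_{\max}^L=o(D^{-2}).$$
By (2) and (10), this code satisfies
$$r=\frac{\ln2}{2D^3}\Bigl(\frac1{12}+\sigma^2+o(1)\Bigr),\qquad r^*\le\frac{\frac12+\sigma+o(1)}{D^2}.$$

Run the construction with $(1-\sigma)D$ in place of $D$, so that $T\le D$ for large $D$. Then let $\sigma\to0$ sufficiently slowly. The resulting codes match both lower bounds of Section 5.1, and their phrases have length $O(D\log D)$. Together with Proposition 6, this proves Theorem 2. ∎

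## 6. An exceptional source

**Proposition 8.** For $p=(\frac38,\frac13,\frac14,\frac1{24})$, we have $R(q)=O(q^{-4})$ along an infinite sequence of integers $q$.

*Proof.* Let $Z_n$ be the exponent of $3$ in $P(X_1\cdots X_n)$. It is a random walk with steps $+1,-1,0$ of probabilities $\frac38,\frac38,\frac14$, and $S_n\equiv-Z_n\log3\pmod1$.

By Dirichlet's theorem there are arbitrarily large $q$ with $\|q\log3\|<1/q$. Stop at the first $n\ge1$ with $Z_n\in\{0,q,-q\}$, and let $\ell$ be the integer nearest to $S_n$. The gambler's ruin formulas give $T=q$, and show that each of $\pm q$ is reached with probability $3/(8q)$. The error is zero at $0$, and the errors at $\pm q$ are opposite and of size less than $1/q$. Hence $B=0$ and $K\le1+q^{-3}$.

The sequence consisting of the letter of probability $\frac38$, followed forever by the letter of probability $\frac14$, never causes a stop. So the dictionary is infinite, and this sequence has a prefix $u$ with $8q^{-3}\le P(u)<32q^{-3}$.

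Add one bit to every phrase extending $u$. This lowers $K$ by at least $P(u)/4\ge2q^{-3}$ and makes $B=P(u)$. Lemma 3 with $D=q$ and $\gamma=q^{-3}$ completes the proof. ∎

Theorem 1 covers every source, and Theorem 2 covers every source satisfying (G1) and (G2). We do not classify the exceptional sources, or decide whether a particular source such as $(\frac13,\frac23)$ is generic.
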